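\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\Vol}{\operatorname{Vol}}
\DeclareMathOperator{\arcosh}{arcosh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\allowdisplaybreaks

\begin{document}
\title[The generalized volume conjecture for the figure-eight knot]
{The generalized volume conjecture for the figure-eight knot parametrized by an arbitrary complex number}
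\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the determination of the large $N$ behavior of the $N$-dimensional colored Jones polynomial of the figure-eight knot at $\exp(\xi/N)$, for all complex $\xi$. Off the real and imaginary axes and a discrete set, we obtain an expansion to all orders. It contains a formula conjectured by H.~Murakami. On the imaginary axis the behavior is governed by the hyperbolic, Euclidean and spherical cone structures along the knot. As a consequence we find the exact set of $\xi$ for which the sequence converges.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a knot in $S^3$, and let $J_N(K;q)$ be its $N$-dimensional colored Jones polynomial, scaled to equal $1$ on the unknot. The central prediction about large $N$ is the following.

\begin{conj}[Volume conjecture \cite{Kas,MM}]
The sequence $\frac{2\pi}{N}\log|J_N(K;e^{2\pi i/N})|$ tends to the simplicial volume of $S^3\setminus K$, normalized to be the hyperbolic volume when $K$ is hyperbolic.
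\end{conj}

The generalized volume conjecture \cite{Gu,MY} asks what happens when $2\pi i$ is replaced by another complex number $\xi$. We answer this for the figure-eight knot, whose polynomial is \cite{Ha,Le}
\begin{equation}\label{eq:J}
J_N(q)=\sum_{k=0}^{N-1}\prod_{l=1}^{k}\bigl(q^N+q^{-N}-q^l-q^{-l}\bigr).
\end{equation}
By symmetry we may assume $\Re\xi\ge0$ and $\Im\xi\ge0$. Throughout,
\[
h:=\xi/N,\qquad \theta:=\arg\xi,\qquad \tq:=e^{4\pi^2/h},\qquad \Delta(t):=3-t-t^{-1}.
\]
Put $\kappa:=\arcosh(3/2)$, and consider the simply connected domain
\[
\cD:=\{\Re\xi>0\}\setminus\bigcup_{p\in\Z}\bigl((0,\kappa]+2p\pi i\bigr).
\]
On $\cD$ we define holomorphic functions $\varphi,\lambda,S,T,R$ by
\begin{gather*}
\cosh\varphi(\xi)=\cosh\xi-\tfrac12,\qquad \lambda(\xi)=2\cosh(\xi+\varphi(\xi))-2,\\
S(\xi)=\int_\kappa^\xi\log\lambda(z)\,dz,\qquad T(\xi)=\frac1{\sinh\varphi(\xi)},\qquad
R(\xi)=\frac{\sqrt\pi\,T(\xi)^{1/2}}{2\sinh(\xi/2)},
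\end{gather*}
with $\varphi$, $\log\lambda$ and $T^{1/2}$ positive on $(\kappa,\infty)$. By \cite[Lemma~6.1]{M26}, $S$ and $T$ are the analytic continuations of the functions with these names in \cite{M26}.

Earlier work covers the following parameters, where $p$ is a positive integer.
\begin{enumerate}
\item On $\Omega:=\{\cosh\Re\xi-\cos\Im\xi<1/2,\ |\Im\xi|<\pi/3\}$, which contains $[0,\kappa)$, H.~Murakami \cite{M07} proved $J_N(e^{\xi/N})\to1/\Delta(e^\xi)$.
\item Hikami and Murakami \cite{HM} proved $J_N(e^{\kappa/N})\sim\Gamma(1/3)(N/(3\kappa))^{2/3}$. For real $\xi>\kappa$, Murakami and Tran \cite{MT} proved $J_N(e^{\xi/N})\sim R(\xi)(N/\xi)^{1/2}e^{NS(\xi)/\xi}$.
\item Murakami \cite{M13,M22,M23a,M23b} found the leading term on the half-lines $2p\pi i+(0,\infty)$, and discovered that it contains the factor $J_p(\tq)$. At $\xi=\kappa+2p\pi i$ it is
\[
J_p(\tq)\,3^{-1/6}\Gamma(1/3)e^{\pi i/6}(N/\xi)^{2/3}e^{2\kappa\pi iN/\xi}.
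\]
Hock and Shadrin \cite{HS} obtained an expansion to all orders in a neighborhood of each compact subinterval of $2\pi i+(0,\kappa)$.
\item At $\xi=2p\pi i$ the leading term is $3^{-1/4}(N/p)^{3/2}J_p(\tq)e^{N\Vol/(2p\pi)}$, where $\Vol$ is the volume of the knot complement. See \cite{AH} for $p=1$ and \cite{BD,GZ} in general.
\item Near $2\pi i$ the exponential growth rate was studied in \cite{M04,MY}. Kakuta \cite{Kak} treated $q=e^{4\pi i/r}$, $r$ odd, with $\xi\to(2\pi\pm\alpha)i$ and $0\le\alpha<1.7647\ldots$.
\item Murakami \cite[Theorem~1.5]{M26} treated the part of
\[
\Xi:=\{\Re\xi>0,\ 0<\Im\xi<\pi/2,\ \Re\cosh\xi>1/2\}
\]
outside $\overline\Omega$ on which $\Re\xi\,\tanh\Re\varphi\ge\Im\xi\,\tan\Im\varphi$. He conjectured that his formulas hold on all of $\Xi$.
\end{enumerate}

The two theorems below cover every $\xi$ that is not real and not of the form $2p\pi i$ or $\kappa+2p\pi i$. Those remaining values are settled by (i)--(iv).

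\begin{thm}[Main Theorem]\label{thm:main}
Let $\Re\xi>0$. Write $\xi=u+2p\pi i$ with an integer $p\ge0$ and $0\le\Im u<2\pi$. If $p=0$ and $\Im u>0$, then
\begin{equation}\label{eq:main0}
J_N(e^{\xi/N})=R(\xi)\Bigl(\frac N\xi\Bigr)^{1/2}e^{NS(\xi)/\xi}\bigl(1+O(N^{-1})\bigr)+\frac1{\Delta(e^\xi)}+O(N^{-2}).
\end{equation}
If $p\ge1$ and $u\ne\kappa$, then
\begin{multline}\label{eq:mainp}
J_N(e^{\xi/N})=R(u)\Bigl(\frac N\xi\Bigr)^{1/2}\tq^{\,p^2}\\
\times\Bigl\{e^{NS(u)/\xi}\bigl(1+O(N^{-1})\bigr)+i\,e^{-NS(u)/\xi}\bigl(1+O(N^{-1})\bigr)\Bigr\},
\end{multline}
where for $u\in(0,\kappa)$ we take boundary values from above.

These expansions continue to all orders. There are holomorphic functions $s_k,a_k$ on $\cD$, with $s_0=1$ and $a_0=1/\Delta(e^\xi)$, such that for every $m$ the factor after $e^{\pm NS/\xi}$ may be replaced by $\sum_{k<m}s_k(u)(\pm h)^k+O(N^{-m})$, and the last two terms of \eqref{eq:main0} by $\sum_{k<m}a_k(\xi)h^{2k}+O(N^{-m})$. The estimates are locally uniform in $\{\Re\xi>0,\ \Im\xi\notin2\pi\Z\}$.
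\end{thm}

\begin{rem}
Formula \eqref{eq:main0} contains the three formulas of \cite[Theorem~1.5]{M26}, and proves the conjecture in (vi). By \cite[Lemma~B.2]{M26} we have $\Re(S(\xi)/\xi)<0$ on $\Xi\cap\partial\Omega$. So the sequence converges there, which answers \cite[Remark~1.7]{M26}.
\end{rem}

For the imaginary axis we need the Laurent polynomials
\[
C_n(q):=\sum_{k=0}^{n}q^{-kn}\prod_{l=1-k}^{k}(1-q^{n+l})\qquad(n\ge0).
\]
For $0<\beta\le\pi$ with $\beta\ne2\pi/3$, put $\tau:=|(\frac12-\cos\beta)^2-1|^{-1/2}$ and
\begin{align*}
V(\beta)&:=\int_0^{y_0}\log(2\cos t+2\cos\beta)\,dt,& y_0&:=\arccos(\tfrac12-\cos\beta)&&(\beta<2\pi/3),\\
U(\beta)&:=-\int_0^{c}\log(2\cosh t+2\cos\beta)\,dt,& c&:=\arcosh(\tfrac12-\cos\beta)&&(\beta>2\pi/3).
\end{align*}
These are the volumes of the hyperbolic and the spherical cone-manifolds of angle $\beta$ along the knot (Section~\ref{sec:top}).

\begin{thm}\label{thm:imag}
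Let $\xi=ib$ with $b>0$ and $b\notin2\pi\Z$. Let $\beta$ be the distance from $b$ to $2\pi\Z$, and put $p:=\lfloor b/(2\pi)\rfloor$.

If $\beta<2\pi/3$ and $b=2n\pi\pm\beta$, then, locally uniformly in $b$,
\begin{multline}\label{eq:hyp}
J_N(e^{\xi/N})=J_n(\tq)\frac{\sin(\pi\beta N/b)}{\sin(\beta/2)}\Bigl(\frac{\pi\tau N}{b}\Bigr)^{1/2}e^{NV(\beta)/b}\bigl(1+O(N^{-1})\bigr)\\
+\frac1{\Delta(e^\xi)}+O(N^{-2}),
\end{multline}
where the first term is absent for $n=0$. If $\beta=2\pi/3$, then
\begin{equation}\label{eq:euc}
J_N(e^{\xi/N})=2\Gamma(1/3)\Bigl(\frac N{3b}\Bigr)^{2/3}\Im\Bigl(C_p(\tq)e^{-i\pi\beta N/b-5\pi i/6}\Bigr)+O(1).
\end{equation}
If $\beta>2\pi/3$, then
\begin{multline}\label{eq:sph}
J_N(e^{\xi/N})=\frac{1}{\sin(\beta/2)}\Bigl(\frac{\pi\tau N}{b}\Bigr)^{1/2}\Im\Bigl(C_p(\tq)e^{i(U(\beta)-\pi\beta)N/b-3\pi i/4}\Bigr)\\
+\frac1{\Delta(e^\xi)}+O(N^{-1/2}).
\end{multline}
\end{thm}

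\begin{cor}\label{cor:conv}
Let $\Re\xi\ge0$ and $\Im\xi\ge0$. If $\xi$ belongs to
\[
[0,\kappa)\ \cup\ i\,[0,2\pi/3)\ \cup\ \{\Re\xi>0,\ 0<\Im\xi<2\pi,\ \Re(S(\xi)/\xi)<0\},
\]
then $J_N(e^{\xi/N})\to1/\Delta(e^\xi)$. Otherwise the sequence is unbounded.
\end{cor}

The next corollary extends Kakuta's theorem to all hyperbolic cone angles. Together with his case $\alpha=0$, it proves the figure-eight case of a conjecture of J.~Murakami, stated in \cite[Conjecture~1.1]{Kak}.

\begin{cor}\label{cor:cone}
Let $0<\alpha<2\pi/3$. If $r\to\infty$ through odd integers and $|4\pi N_r/r-2\pi|\to\alpha$, then $\frac{4\pi}r\log|J_{N_r}(e^{4\pi i/r})|\to V(\alpha)$.
\end{cor}

The method of \cite{M26} needs a good contour for each $\xi$. For $\Re\xi>0$ we construct contours only near the lines $\Im\xi\in2\pi\Z$, where they are essentially polygonal. Between two such lines we treat the recursion in the color as a two-point boundary value problem.

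Several ingredients come from earlier work. Writing \eqref{eq:J} as a contour integral of quantum dilogarithms goes back to \cite{Kas,AH}. The integral $I$ below is a form of the Andersen--Kashaev state integral \cite{AK}. An integral like our $A$, and its relation to $J_N$, appear in \cite{GGMW}. The recursion is that of \cite{GL}, and WKB methods for such recursions were developed in \cite{GG}. Passing from a uniform expansion to a formal solution of the recursion is a step also used in \cite{HS}.

Section~\ref{sec:fun} collects properties of $\varphi$ and $S$, and Section~\ref{sec:int} proves an exact integral formula. In Section~\ref{sec:saddle} we evaluate it near the horizontal lines. Theorems~\ref{thm:main} and~\ref{thm:imag} are proved in Sections~\ref{sec:proof} and~\ref{sec:imag}. Section~\ref{sec:top} gives the topological interpretation and proves the corollaries. One technical lemma is deferred to the appendix.

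\section{Functions on the slit half-plane}\label{sec:fun}
On $\cD$ the number $y:=2\cosh\xi$ avoids $[-2,3]$, so $\varphi$ is well defined and $\Re\varphi>0$. We have
\begin{equation}\label{eq:ss}
4\sinh\frac{\xi+\varphi}2\sinh\frac{\xi-\varphi}2=2\cosh\xi-2\cosh\varphi=1 .
\end{equation}
Hence $\lambda=4\sinh^2\frac{\xi+\varphi}2$ has the inverse $2\cosh(\xi-\varphi)-2$. Put
\[
W_u(Z):=\int_0^Z\log(2\cosh u-2\cosh t)\,dt,
\]
with the logarithm real at $t=0$ when $u>0$.

\begin{lem}\label{lem:fun}
\begin{enumerate}
\item We have $|\lambda|>1$ on $\cD$. So $\Re(e^{-i\theta}S)$ strictly increases along any segment in $\cD$ of direction $e^{i\theta}$.
\item The functions $\varphi-\xi$, $S-\xi^2$ and $e^{\xi/2}T^{1/2}$ have period $2\pi i$.
\item Near the positive real axis, $S(u)=W_u(\varphi(u))$. For $0<a<\kappa$ we have $\varphi(a-i0)=-id$, where $d=\arccos(\cosh a-\frac12)$, and $S(a-i0)\in i\R_{>0}$. Continuing $(\varphi,S,T^{1/2})$ upward across $(0,\kappa)$ gives $(-\varphi,-S,iT^{1/2})$.
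\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\lambda+\lambda^{-1}=y^2-y-4$. This lies in $[-2,2]$ only for $y\in[-2,-1]\cup[2,3]$, so $|\lambda|\ne1$ on $\cD$. Moreover $\lambda>1$ on $(\kappa,\infty)$.

(ii) For large $\Re\xi$, the functions $\varphi-\xi$, $\log\lambda-2\xi$ and $e^{\xi/2}T^{1/2}$ are power series in $e^{-\xi}$. The first two have no constant term. Now use the identity theorem.

(iii) Both sides vanish at $\kappa$. By \eqref{eq:ss}, $W_u'(\varphi)=0$ and
\[
\frac d{du}W_u(\varphi(u))=\int_0^\varphi\frac{\sinh u\,dt}{\cosh u-\cosh t}=\log\frac{\sinh((u+\varphi)/2)}{\sinh((u-\varphi)/2)}=\log\lambda .
\]
Since $\varphi^2\sim\sqrt5(u-\kappa)$ near $\kappa$, we get $\varphi(a\pm i0)=\pm id$ and $\arg T(a\pm i0)^{1/2}=\mp\pi/4$. Finally, $W_u$ is odd, and $W_a(-id)=-i\int_0^d\log(2\cosh a-2\cos t)\,dt$ with a negative integrand.
\end{proof}

\section{Integral formula}\label{sec:int}
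In this section $0<\theta\le\pi/2$ and $|h|\le1$.

\subsection{The hyperbolic gamma function}
Put $\eta:=-ih$. For $|\Im z|<\pi+\frac12\Im h$ define
\begin{equation}\label{eq:G}
G(z):=\exp\Bigl(i\int_0^\infty\Bigl(\frac{\sin2zt}{2\sinh(2\pi t)\sinh(\eta t)}-\frac z{2\pi\eta t}\Bigr)\frac{dt}t\Bigr).
\end{equation}
This is Ruijsenaars' hyperbolic gamma function with parameters $2\pi$ and $\eta$, a form of Faddeev's quantum dilogarithm. It is meromorphic in $z$, and $G(z)G(-z)=1$. It satisfies
\begin{equation}\label{eq:FE}
\frac{G(z+h/2)}{G(z-h/2)}=2\cosh\frac z2,\qquad\frac{G(z+\pi i)}{G(z-\pi i)}=2\cos\frac{\pi z}h .
\end{equation}
Its zeros are the points $(j+\frac12)h+(2k+1)\pi i$ with integers $j,k\ge0$, and its poles are their negatives. See \cite{Ru} for $\eta>0$; the case $\Re\eta>0$ follows by analytic continuation.

The rays $\pm\bigl((2k+1)\pi i+e^{i\theta}[0,\infty)\bigr)$, $k\ge0$, will be called the \emph{cuts}. On their complement put $L(z):=\int_0^z\log(2\cosh(t/2))\,dt$.

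\begin{lem}\label{lem:G}
There are constants $c_0=1,c_1,c_2,\dots$ such that, for all $m\ge1$ and $\delta>0$,
\[
G(z)=\exp\Bigl(\sum_{k<m}c_kh^{2k-1}L^{(2k)}(z)+O(|h|^{2m-1}|z|)\Bigr),
\]
uniformly for $\theta\ge\delta$ and for $z$ at distance at least $\delta$ from the cuts.
\end{lem}

The proof is in the appendix. Since $L'(z)=z/2+\log(1+e^{-z})$, we have $L(z)=z^2/4+O(1)$ in closed subsectors of $-\pi/2<\arg z<\theta$. Also, $L$ is odd.

\subsection{Polynomial identities}
Write $C_n^\pm:=C_n(q^{\pm1})$.

\begin{lem}\label{lem:poly}
Let $x^2=q^n$, with $n\ge0$ in \eqref{eq:p1} and $n\ge1$ otherwise. Then
\begin{align}
xC_n^--x^{-1}C_n^+&=(x-x^{-1})J_n(q),\label{eq:p1}\\
xC_{n-1}^+-x^{-1}C_{n-1}^-&=(x-x^{-1})J_n(q),\label{eq:p2}\\
x^{\mp1}C_n^\pm+x^{\pm1}C_{n-1}^\pm&=(x^2-x^{-2})(x-x^{-1})J_n(q)+x+x^{-1}.\label{eq:p3}
\end{align}
\end{lem}

\begin{proof}
Both sides are odd in $x$, so we may take $x=s^n$ with $s^2=q$. Put $\{j\}:=s^j-s^{-j}$, $\Pi_{n,k}:=\prod_{l=1-k}^k\{n+l\}$ and $B_{n,k}:=\prod_{l=-k}^k\{n+l\}$. Then
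\[
C_n^\pm=\sum_{k\ge0}s^{\pm k}\Pi_{n,k},\qquad \{n\}J_n=\sum_{k\ge0}B_{n,k}.
\]
The equalities $B_{n,k}=\{n-k\}\Pi_{n,k}=\{n+k\}\Pi_{n-1,k}$ give \eqref{eq:p1} and \eqref{eq:p2}. For $k\ge1$,
\[
s^{k-n}\Pi_{n,k}+s^{k+n}\Pi_{n-1,k}=\bigl(s^{k-n}\{n+k\}+s^{k+n}\{n-k\}\bigr)B_{n,k-1}=\{2n\}B_{n,k-1}.
\]
Summing and adding the term $k=0$ gives \eqref{eq:p3} with the upper signs. For the lower signs replace $s$ by $s^{-1}$.
\end{proof}

\subsection{State integrals}
Put
\[
\Phi_u(Z):=G(Z+u-\pi i)G(Z-u+\pi i),\qquad H_u(Z):=G(Z+u-\pi i)G(Z-u-\pi i),
\]
and
\begin{gather*}
I(u):=\frac1h\int H_u(Z)\,dZ,\qquad P_\pm(u):=\frac1h\int\Phi_u(Z)e^{\pm\pi iZ/h}\,dZ,\\
A(u):=-\frac1h\int\frac{\Phi_u(Z)\,dZ}{2\cos(\pi Z/h)}.
\end{gather*}
Each contour begins with a ray in the sector $3\pi/4+\theta/2<\arg Z<\pi+\theta$, and ends with a ray in the sector $-\pi/2<\arg Z<\theta/2-\pi/4$. The integrands have Gaussian decay there by Lemma~\ref{lem:G}. The contour passes above all poles of the factors $G$. For $A$ it must also pass above the points $-(k+\frac12)h$ and below the points $(k+\frac12)h$, $k\ge0$.

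Thus $A(u)$ is defined if no point $(k+\frac12)h$, $k\ge0$, is a pole of a factor of $\Phi_u$. This holds when $0<\Im u<2\pi$. It also holds when $\Re h>0$ and $u=Nh-2p\pi i$ with $p\ge0$.

\begin{lem}\label{lem:rel}
Put $x:=e^{\pi iu/h}$. Whenever the integrals are defined,
\begin{align}
I(u)&=xP_+(u)+x^{-1}P_-(u),\label{eq:r1}\\
P_\pm(u+2\pi i)&=x^{\pm2}P_\pm(u)\mp x^{\pm1}(x^2-x^{-2})I(u),\label{eq:r2}\\
A(u+2\pi i)&=-A(u)-(x+x^{-1})I(u),\label{eq:r3}\\
I(u)&=x^{-1}P_+(u+2\pi i)+xP_-(u+2\pi i).\label{eq:r4}
\end{align}
\end{lem}

\begin{proof}
Put $z:=\pi Z/h$ and $w:=\pi u/h$. By \eqref{eq:FE},
\begin{equation}\label{eq:HPhi}
\begin{gathered}
\Phi_u(Z)=2\cos(z-w)H_u(Z),\qquad\Phi_{u+2\pi i}(Z)=2\cos(z+w)H_u(Z),\\
H_u(Z+2\pi i)=2\cos(z+w)\Phi_u(Z).
\end{gathered}
\end{equation}
Integrating the last equality gives \eqref{eq:r1}. The identities
\begin{gather*}
2e^{\pm iz}\bigl(\cos(z+w)-x^{\pm2}\cos(z-w)\bigr)=x^{\mp1}-x^{\pm3},\\
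\cos(z+w)+\cos(z-w)=2\cos z\cos w
\end{gather*}
give \eqref{eq:r2} and \eqref{eq:r3}. Finally, \eqref{eq:r4} follows from \eqref{eq:r1} and \eqref{eq:r2}.
\end{proof}

\begin{prop}\label{prop:exact}
Let $p\ge0$ be an integer and $u:=\xi-2p\pi i$. Assume that $\Re\xi>0$, or that $\Re\xi=0$ and $0<\Im u<2\pi$. Then
\begin{equation}\label{eq:exact}
2\sinh(u/2)J_N(e^{\xi/N})=A(u)+C_p(\tq)P_+(u)+C_p(\tq^{-1})P_-(u).
\end{equation}
\end{prop}

\begin{proof}
Assume $\Re\xi>0$, and first let $p=0$. By \eqref{eq:FE},
\[
\Phi_\xi(h/2)=-2i\sinh(\xi/2),\qquad\frac{\Phi_\xi(Z+h/2)}{\Phi_\xi(Z-h/2)}=2\cosh Z-2\cosh\xi .
\]
So for $0\le k<N$ the residue of $\Phi_\xi(Z)/(2\cos(\pi Z/h))$ at $(k+\frac12)h$ is $\frac{ih}\pi\sinh(\xi/2)$ times the $k$th term of \eqref{eq:J}. Since $\xi=Nh$, this function equals $(-1)^NH_\xi(Z)$ by \eqref{eq:HPhi}. These $N$ points are its only poles above the contour of $A(\xi)$. Hence
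\[
2\sinh(\xi/2)J_N(e^{\xi/N})=A(\xi)+(-1)^NI(\xi).
\]
By \eqref{eq:r1} with $x=(-1)^N$, this is the case $p=0$.

Now let $p\ge1$ and $x:=e^{\pi iu/h}$, so that $x^2=\tq^{\,p}$. We use Lemma~\ref{lem:poly} with $(q,n)=(\tq,p)$, and call the right side of \eqref{eq:p3} $\rho$. By \eqref{eq:r2}, \eqref{eq:r3}, \eqref{eq:p2} and \eqref{eq:p3}, the right sides of \eqref{eq:exact} for $p-1$ and $p$ add up to
\[
\rho\bigl(xP_+(u)+x^{-1}P_-(u)-I(u)\bigr),
\]
which vanishes by \eqref{eq:r1}. The left sides also add up to $0$, and the induction is complete.

For the second case let $\Re\xi\downarrow0$. The contours can be kept fixed, and Lemma~\ref{lem:G} gives dominated convergence.
\end{proof}

\section{Saddle point method}\label{sec:saddle}
Fix an integer $p\ge1$ and $a>0$. Put $\xi_0:=a+2p\pi i$ and $\theta_0:=\arg\xi_0$. We consider $\xi$ near $\xi_0$, and put $u:=\xi-2p\pi i$ and $x:=e^{\pi iu/h}$. Then $|x|=|\tq|^{p/2}$, and $|\tq|$ grows exponentially with $N$.

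Apply \eqref{eq:exact} with $p-1$ in place of $p$. Eliminating $A(u+2\pi i)$ and $P_+(u+2\pi i)$ by \eqref{eq:r3} and \eqref{eq:r4}, and using \eqref{eq:p2}, we obtain
\begin{multline}\label{eq:edge}
2\sinh(u/2)J_N(e^{\xi/N})=(\tq^{\,p}-1)J_p(\tq)\,P_-(u+2\pi i)\\
+\bigl(x+x^{-1}-xC_{p-1}(\tq)\bigr)I(u)+A(u).
\end{multline}
Both $J_p$ and $C_{p-1}$ are monic with top degree $p(p-1)$. So the first coefficient is $\tq^{\,p^2}(1+O(\tq^{-1}))$, and the second is $O(|\tq|^{p^2-p/2})$.

\subsection{Two contours}
Fix a small $\delta>0$. The contour $\cC^\pm$ runs horizontally from $-\infty\pm\pi i$ to $\pm\pi i$, vertically to $0$, and along the real axis to $a-\delta$. It then turns clockwise around $a$ on the circle of radius $\delta$, and leaves along the ray $a+te^{i(\theta_0-\pi/2)}$, $t\ge\delta$. Continue $W_a$ along these contours, and put
\[
\psi:=\Re(e^{-i\theta_0}W_a),\qquad M:=\Re\bigl(e^{-i\theta_0}S(a-i0)\bigr)\ge0.
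\]

\begin{lem}\label{lem:contour}
On $\cC^-$ the function $\psi$ attains its maximum $M$ only at $\varphi(a-i0)$. On $\cC^+$ we have $\psi\le M+\pi a\sin\theta_0$. Far out on either contour, $\psi\le-c'|Z|^2$ for some $c'>0$.
\end{lem}

\begin{proof}
On the half-lines $\Im Z=\pm\pi$ the derivative $W_a'$ is real and positive, so $\psi$ decreases to the left. On the two axes,
\begin{align*}
\psi(\pm iY)&=\pm\sin\theta_0\int_0^Y\log(2\cosh a-2\cos t)\,dt&&(0\le Y\le\pi),\\
\psi(X)&=\cos\theta_0\int_0^X\log(2\cosh a-2\cosh t)\,dt&&(0\le X\le a).
\end{align*}
The first integrand increases and the second decreases. Both start at $\log(2\cosh a-2)$, which has the sign of $a-\kappa$. So on $[-\pi i,0]\cup[0,a]$ the unique maximum point is $-id$, $0$ or $\varphi(a)$, according as $a<\kappa$, $a=\kappa$ or $a>\kappa$. In particular $\psi(a)<M$, and hence $\psi<M$ on the circular arc if $\delta$ is small.

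The first integral is convex in $Y$, and equals $\pi a$ at $Y=\pi$. Thus $\psi\le\pi a\sin\theta_0$ on $[0,\pi i]$.

On the last ray,
\[
W_a'(Z)=Z-\pi i+\log(1-e^{a-Z})+\log(1-e^{-a-Z})
\]
with principal logarithms. Therefore $d\psi/dt=\Im W_a'<\Im Z<0$. The last assertion follows from $W_a=\pm Z^2/2+O(|Z|)$ at the right and left ends.
\end{proof}

Write $K(u):=P_-(u+2\pi i)=\frac1h\int\Psi_u(Z)\,dZ$, where
\[
\Psi_u(Z):=G(Z+u+\pi i)G(Z-u-\pi i)e^{-\pi iZ/h}.
\]
For $u=a$, the downward cuts of $\Psi_u$ start at $a-2k\pi i$ and $-a-2(k+1)\pi i$, $k\ge0$. The upward cuts are their negatives. Since $a\tan\theta_0\ge2\pi$, the contour $\cC^-$ passes above the former and stays away from all cuts.

The cuts of $H_a$ go downward from $\pm a-2k\pi i$ and upward from $\pm a+2(k+1)\pi i$. So $\cC^+$ stays away from them, and it may be used for both $I(u)$ and $A(u)$. The same is true for $\xi$ near $\xi_0$, and Lemma~\ref{lem:G} gives
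\begin{align*}
\Psi_u(Z)&=\exp\bigl(W_u(Z)/h+O(|h|(1+|Z|))\bigr)&&\text{on }\cC^-,\\
H_u(Z)&=\exp\bigl((W_u(Z)-\pi iu)/h+O(|h|(1+|Z|))\bigr)&&\text{on }\cC^+.
\end{align*}
To identify the exponents, compare derivatives, and evaluate at $Z=0$ and $Z=\pi i$ respectively.

The integrand of $A(u)$ is $H_u(Z)\cos(\pi(Z-u)/h)/\cos(\pi Z/h)$. On $\cC^+$ we have $|\Im(Z/h)|\ge c''|Z/h|$ with $c''>0$, so the ratio of cosines is $O(|x|)$. Lemma~\ref{lem:contour} now shows that, for each $\varepsilon>0$,
\begin{equation}\label{eq:bounds}
K(u),\ I(u),\ x^{-1}A(u)=O\bigl(e^{(M+\varepsilon)/|h|}\bigr)
\end{equation}
uniformly in some neighborhood of $\xi_0$.

\subsection{The expansion near a horizontal line}
The point $\varphi(u)$ is a critical point of $W_u$, with $W_u''(\varphi)=-2/T(u)$. Insert the full expansion of Lemma~\ref{lem:G} into $\Psi_u$. The formal Gaussian expansion of $K(u)$ at $\varphi(u)$ then has the form
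\[
(\pi/h)^{1/2}\,T(u)^{1/2}e^{S(u)/h}\sum_{k\ge0}s_k(u)h^k,\qquad s_0=1.
\]
Each $s_k$ is a polynomial in $T$ and $\coth((\varphi\pm u)/2)$. By \eqref{eq:ss} it is holomorphic and $2\pi i$-periodic on $\cD$. The expansion of $\log\Psi_u$ is invariant under $(Z,h)\mapsto(-Z,-h)$. So replacing $\varphi$ by $-\varphi$ multiplies $s_k$ by $(-1)^k$.

Fix $m\ge1$, and put
\[
F_\pm(\zeta):=T(\zeta)^{1/2}e^{\pm S(\zeta)/h}\sum_{k\le m}s_k(\zeta)(\pm h)^k\qquad(\zeta\in\cD).
\]
By Lemma~\ref{lem:fun}, the continuation of $F_+$ upward across $(0,\kappa)$ is $iF_-$, and
\begin{equation}\label{eq:shift}
F_\pm(\zeta)=(-1)^j\tq^{\,\pm j^2}F_\pm(\zeta-2j\pi i)\qquad(\zeta\in h\Z\cap\cD,\ j\in\Z).
\end{equation}

\begin{prop}\label{prop:edge}
For each $\varepsilon>0$ we have, uniformly in some neighborhood of $\xi_0$,
\begin{equation}\label{eq:upper}
J_N(e^{\xi/N})=O\bigl(|\tq|^{p^2}e^{(M+\varepsilon)/|h|}\bigr).
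\end{equation}
If $a\ne\kappa$, then uniformly near $\xi_0$
\begin{equation}\label{eq:near}
2\sinh(u/2)J_N(e^{\xi/N})=(\pi/h)^{1/2}\,\tq^{\,p^2}F_+(u)\bigl(1+O(h^m)\bigr),
\end{equation}
where $F_+$ is continued analytically from $\Im u<0$. If $a=\kappa$, then \eqref{eq:near} holds uniformly near $t\xi_0$, for each $t<1$ sufficiently close to $1$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{eq:edge} and \eqref{eq:bounds}. For the others, note that $\Re(e^{-i\theta}S(u))$ is close to $M$, and that the last two terms of \eqref{eq:edge} are $O(|\tq|^{p^2-p/2}e^{(M+\varepsilon)/|h|})$. So it suffices to prove
\begin{equation}\label{eq:K}
K(u)=(\pi/h)^{1/2}F_+(u)\bigl(1+O(h^m)\bigr).
\end{equation}
By the saddle point method \cite[Chapter~4]{Ol}, it is enough to find a contour on which $\Re(e^{-i\theta}W_u)$ has a unique, nondegenerate maximum at $\varphi(u)$, and to check the sign of the square root. Such a contour persists after a small deformation when $\xi$ varies slightly, which gives the uniformity.

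For $a\ne\kappa$ the contour $\cC^-$ has this property at $\xi_0$, by Lemma~\ref{lem:contour} and its proof.

Let $a=\kappa$ and $u=\kappa-re^{i\theta_0}$ with $r>0$ small. Put $Z=\sqrt r\,e^{i(\theta_0-\pi)/3}\omega$. For a fixed large $B$, Taylor's formula gives
\[
e^{-i\theta_0}W_u(Z)=r^{3/2}\bigl(\omega^3/3-z\omega+O(r)\bigr)\quad(|\omega|\le B),\qquad z:=\sqrt5\,e^{i(\theta_0-\pi)/3}.
\]
The two legs of $\cC^-$ at $0$ become the rays $\arg\omega=-\pi/6-\theta_0/3$ and $\arg\omega=(\pi-\theta_0)/3$. Both lie in $\pi/6<|\arg\omega|<\pi/2$.

Inside $|\omega|\le B$, replace the legs by the vertical chord through $\sqrt z$ and two arcs of $|\omega|=B$. On the chord $\omega=\sqrt z+is$,
\[
\Re(\omega^3/3-z\omega)=-\tfrac23\Re z^{3/2}-s^2\Re\sqrt z,\qquad\Re\sqrt z>0.
\]
On the arcs this real part is at most a negative constant times $B^2$. On the rest of the legs, as long as $|Z|$ is less than a small constant,
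\[
\Re(e^{-i\theta_0}W_u)\le Cr|Z|-C^{-1}|Z|^3,
\]
with $C$ independent of $r$ and $B$. For large $B$ both bounds lie below the critical value. On the remainder of $\cC^-$, Lemma~\ref{lem:contour} gives a negative upper bound independent of small $r$. The critical point near $\omega=\sqrt z$ is $\varphi(u)$, since $\varphi^2\sim\sqrt5(u-\kappa)$ and $\Re\varphi>0$. Moving the chord slightly so that it passes through this point gives the required contour.

In the cases $a>\kappa$, $a<\kappa$ and $a=\kappa$, the contour crosses the saddle in the direction $0$, $\pi/2$ and $\pi/6+\theta_0/3$, respectively. The argument of $h^{1/2}T^{1/2}$ is $\theta_0/2$, $\theta_0/2+\pi/4$ and $(\pi+\theta_0)/4+o(1)$, respectively. Each differs from the corresponding direction by less than $\pi/4$, so the sign in \eqref{eq:K} is correct.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\subsection{Recursion}
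For fixed $h$ put $f_n:=2\sinh(nh/2)J_n(e^h)$, and define
\[
\cL f(\zeta):=\sum_\pm\frac{f(\zeta\pm h)+\cosh(\zeta\pm h/2)f(\zeta)}{2\sinh(\zeta\pm h/2)}-2\sinh\zeta\,f(\zeta).
\]
We regard $f_n$ as the value of a function $f$ at $nh$. With $s=e^{h/2}$, \eqref{eq:p1} for $n$ and \eqref{eq:p2} for $n+1$ give
\[
s^{-n}C_n^+=\frac{f_{n+1}+s^{-2n-1}f_n}{s^{2n+1}-s^{-2n-1}}.
\]
Substituting this in \eqref{eq:p3}, we recover the recursion of \cite{GL} in the form
\begin{equation}\label{eq:rec}
\cL f(nh)=2\cosh(nh/2).
\end{equation}

\begin{lem}\label{lem:formal}
There are holomorphic functions $a_k$ on $\cD$, with $a_0=1/\Delta(e^\zeta)$, such that $Q(\zeta):=2\sinh(\zeta/2)\sum_{k\le m}a_k(\zeta)h^{2k}$ satisfies
\[
\cL Q=2\cosh(\zeta/2)+O(h^{m+1}).
\]
Moreover $\cL F_\pm=O(h^{m+1}F_\pm)$. Both estimates are uniform on compact subsets of $\cD$.
\end{lem}

\begin{proof}
The operator $\cL$ is even in $h$. On holomorphic functions, its term of order $h^0$ is multiplication by $\Delta(e^\zeta)\coth(\zeta/2)$, which has no zero in $\cD$. This determines the $a_k$ recursively.

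Next, $e^{-S/h}\cL\bigl(T^{1/2}e^{S/h}\sum_k s_kh^k\bigr)$ is a formal power series in $h$ with coefficients holomorphic on $\cD$. Take $\zeta$ near $2+2\pi i$ and $h=\zeta/n$. By \eqref{eq:near} and \eqref{eq:shift}, the numbers $f_{n-1},f_n,f_{n+1}$ are exponentially large, and are given to all orders by $(\pi/h)^{1/2}F_+$ at $\zeta-h,\zeta,\zeta+h$. So \eqref{eq:rec} forces all coefficients to vanish at $\zeta$. By the identity theorem they vanish on $\cD$. This proves the claim for $F_+$, and replacing $h$ by $-h$ gives it for $F_-$.
\end{proof}

\begin{lem}\label{lem:bvp}
Let $0<t_0<1<t_1$, and suppose that the segment $[t_0\xi,t_1\xi]$ lies in $\cD$. Put $n_j:=\lfloor t_jN\rfloor$. Then, locally uniformly in $\xi$,
\begin{multline*}
f_N=Q(\xi)+O(h^m)+f_{n_1}\frac{F_+(\xi)}{F_+(n_1h)}\bigl(1+O(h^m)\bigr)\\
+f_{n_0}\frac{F_-(\xi)}{F_-(n_0h)}\bigl(1+O(h^m)\bigr).
\end{multline*}
\end{lem}

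\begin{proof}
Write $\cL f(nh)=w_nf_{n+1}+w_{n-1}f_{n-1}-b_nf_n$, where $w_n:=1/(2\sinh((n+\frac12)h))$. For $n_0\le n\le n_1$ the numbers $w_n^{\pm1}$ and $b_n$ are bounded. By Lemma~\ref{lem:fun}, $|\lambda(nh)|\ge1+\delta$ for some $\delta>0$.

Put $\mu_n:=F_+((n+1)h)/F_+(nh)=\lambda(nh)+O(h)$. The ratios $r_n$ of consecutive terms of a homogeneous solution obey
\[
w_nr_n=b_n-w_{n-1}/r_{n-1}.
\]
By Lemma~\ref{lem:formal}, the $\mu_n$ obey this up to $O(h^{m+1})$. Start with $r_{n_0}=\mu_{n_0}$. Then
\[
|r_n-\mu_n|\le\frac{1+O(h)}{|r_{n-1}\mu_{n-1}|}\,|r_{n-1}-\mu_{n-1}|+O(h^{m+1}).
\]
While $r_{n-1}$ is close to $\mu_{n-1}$, the first factor is at most $(1+\delta)^{-1}$. So $r_n=\mu_n+O(h^{m+1})$ by induction. Multiplying $O(N)$ ratios, we get a homogeneous solution $D_n^+=F_+(nh)(1+O(h^m))$. The same argument run backward from $n_1$ gives a homogeneous solution $D_n^-=F_-(nh)(1+O(h^m))$.

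The quantity $\mathcal W:=w_n(D^+_{n+1}D^-_n-D^+_nD^-_{n+1})$ is independent of $n$. It equals $w_nT(\lambda-\lambda^{-1})+O(h)$, so it is bounded away from $0$. Hence the Green function
\[
-D^+_{\min(n,l)}D^-_{\max(n,l)}/\mathcal W
\]
is $O((1+\delta/2)^{-|n-l|})$. Applying it to the error in Lemma~\ref{lem:formal}, we get an exact solution $Q_n=Q(nh)+O(h^{m+1})$ of \eqref{eq:rec}.

The difference $e_n:=f_n-Q_n$ is a homogeneous solution. Therefore
\[
e_N=e_{n_1}\frac{D^+_ND^-_{n_0}-D^+_{n_0}D^-_N}{D^+_{n_1}D^-_{n_0}-D^+_{n_0}D^-_{n_1}}
+e_{n_0}\frac{D^+_{n_1}D^-_N-D^+_ND^-_{n_1}}{D^+_{n_1}D^-_{n_0}-D^+_{n_0}D^-_{n_1}}.
\]
Up to exponentially small relative errors, the two fractions equal $D^+_N/D^+_{n_1}$ and $D^-_N/D^-_{n_0}$. Both are exponentially small, and $Q_{n_j}=O(1)$. So we may replace $e_{n_j}$ by $f_{n_j}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose first that $\Im u=0$ and $p\ge1$. If $u>\kappa$, then \eqref{eq:near} gives the first term of \eqref{eq:mainp}. If $u<\kappa$, it gives the second. In both cases the other term is exponentially smaller, by Lemma~\ref{lem:fun}.

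Now let $0<\Im u<2\pi$. The ray through $\xi$ meets the line $\Im\zeta=2(p+1)\pi$ at a point with positive real part. Choose $t_1\xi$ slightly before this point. Whether or not that real part is $\kappa$, Proposition~\ref{prop:edge} and \eqref{eq:shift} give
\[
f_{n_1}=(\pi/h)^{1/2}F_+(n_1h)\bigl(1+O(h^m)\bigr).
\]
So the $f_{n_1}$-term in Lemma~\ref{lem:bvp} is
\begin{equation}\label{eq:top}
(-1)^p(\pi/h)^{1/2}\,\tq^{\,p^2}F_+(u)\bigl(1+O(h^m)\bigr).
\end{equation}
There are three cases for the $f_{n_0}$-term.

\emph{The case $p=0$.} Take $t_0$ so small that every factor in the sum \eqref{eq:J} for $J_{n_0}(e^h)$ has modulus at most $1/2$. Then $f_{n_0}=O(1)$, and the $f_{n_0}$-term is exponentially small. Dividing by $2\sinh(\xi/2)$ gives \eqref{eq:main0} to all orders.

For $p\ge1$, let $a+2p\pi i$ be the point where the ray meets $\Im\zeta=2p\pi$, and choose $t_0\xi$ slightly after it.

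\emph{The case $p\ge1$, $a<\kappa$.} The continuation of $F_+$ is $iF_-$. So \eqref{eq:near} and \eqref{eq:shift} show that the $f_{n_0}$-term is
\[
(-1)^p(\pi/h)^{1/2}\,\tq^{\,p^2}\,iF_-(u)\bigl(1+O(h^m)\bigr).
\]
Either this term or \eqref{eq:top} is exponentially large, so $Q(\xi)$ is absorbed in the errors. Dividing by $2\sinh(\xi/2)=(-1)^p2\sinh(u/2)$ gives \eqref{eq:mainp} to all orders.

\emph{The case $p\ge1$, $a\ge\kappa$.} By Lemma~\ref{lem:fun}, $\Re(e^{-i\theta}S(u))>M\ge0$, where $M=S(a)\cos\theta$. Choose $\varepsilon$ smaller than the gap in the first inequality, and take $t_0\xi$ in the neighborhood where \eqref{eq:upper} holds. Then the $f_{n_0}$-term is exponentially smaller than \eqref{eq:top}. So are $Q(\xi)$ and the term corresponding to the second summand of \eqref{eq:mainp}. Hence \eqref{eq:mainp} holds again.

The same $t_0$ and $t_1$ work for all nearby $\xi$, which proves the local uniformity. \qed

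\section{The imaginary axis}\label{sec:imag}
Let $\xi=ib$ be as in Theorem~\ref{thm:imag}, so that $h=i\eta$ with $\eta=b/N$. Since $\Phi_{2\pi i-u}=\Phi_u$, we may evaluate $A$ and $P_\pm$ in \eqref{eq:exact} at $i\beta$. We omit this argument from the notation, and put $x:=e^{\pi i\beta/\eta}$.

From $\overline{G(z)}=G(-\bar z)$ we get $P_-=-\overline{P_+}$. Since $|\tq|=1$, \eqref{eq:exact} becomes
\begin{equation}\label{eq:exactim}
2i\sin(\beta/2)J_N(e^{\xi/N})=A+2i\Im\bigl(C_p(\tq)P_+\bigr).
\end{equation}
The contours below have horizontal ends. This is allowed, because for small $\eta$ the integrands decay exponentially on these ends and in the sectors beneath them, by Lemma~\ref{lem:G}.

\begin{lem}\label{lem:A}
We have $A=2i\sin(\beta/2)/\Delta(e^{\xi})+O(\eta^2)$, locally uniformly in $\beta$.
\end{lem}

\begin{proof}
Integrate over $\R$, where $|\Phi_{i\beta}|=1$. By Lemma~\ref{lem:G},
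\[
\log\Phi_{i\beta}(Z)=\frac1h\int_0^Z\log(2\cosh t-2\cos\beta)\,dt+O(\eta(1+|Z|)).
\]
The error is odd and holomorphic near $0$, so it is $O(\eta|Z|)$. With $\nu:=2-2\cos\beta$ we get $\Phi_{i\beta}(\eta s)=\nu^{-is}+O(\eta^2(|s|+|s|^3))$ for real $s$. Hence
\[
A=i\int_\R\frac{\nu^{-is}\,ds}{2\cosh\pi s}+O(\eta^2)=\frac{i\nu^{1/2}}{1+\nu}+O(\eta^2).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:P}
As $\eta\to0$,
\[
xP_+=\begin{cases}
-(\pi\tau/\eta)^{1/2}e^{V(\beta)/\eta}(1+O(\eta))&(\beta<2\pi/3),\\
e^{-5\pi i/6}\,3^{-1/6}\,\Gamma(1/3)\,\eta^{-2/3}+O(1)&(\beta=2\pi/3),\\
e^{-3\pi i/4}(\pi\tau/\eta)^{1/2}e^{iU(\beta)/\eta}(1+O(\eta))&(\beta>2\pi/3).
\end{cases}
\]
In the first case $I(i\beta)$ is exponentially small, and both estimates are locally uniform in $\beta$.
\end{lem}

\begin{proof}
Put $y_*:=\pi-\beta$ and
\[
E(Y):=G(Y+i\beta)G(Y-i\beta),\qquad\chi(Y):=\bigl(1+e^{-2\pi(Y-iy_*)/\eta}\bigr)^{-1}.
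\]
Then $I(i\beta)=\frac1h\int E\,dY$. By the last equality of \eqref{eq:HPhi} with $Y=Z+\pi i$, we have $xP_+=\frac1h\int E\chi\,dY$.

The poles of $E$ lie below $-iy_*$. Those of $\chi$ are the points $iy_j$, where $y_j:=y_*-(j+\frac12)\eta$, and have residue $\eta/(2\pi)$. For $j<0$ they are cancelled by zeros of $E$. So if a contour $\cC$ crosses the imaginary axis once, at $iy$ with $y>-y_*$, then
\begin{equation}\label{eq:res}
xP_+=\frac1h\int_\cC E\chi\,dY-\sum_{y<y_j<y_*}E(iy_j).
\end{equation}
We always adjust $y$ by $O(\eta)$ so that $y_*-y\in\eta\Z$. Then $\chi(X+iy)=(1+e^{-2\pi X/\eta})^{-1}$.

Away from the rays $\pm i[y_*,\infty)$, Lemma~\ref{lem:G} gives
\[
E=\exp\bigl(w/h+O(\eta(1+|Y|))\bigr),\qquad w(Y):=\int_0^Y\log(2\cosh t+2\cos\beta)\,dt.
\]
So the size of $E$ is governed by $e^{\Im w/\eta}$. We use two facts.
\begin{itemize}
\item[(a)] For $X\ne0$ and $0<|y|<\pi$, the derivative $\partial_X\Im w(X+iy)$ equals $\arg(2\cosh(X+iy)+2\cos\beta)$. It has the sign of $Xy$ and modulus less than $\pi$.
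\item[(b)] By \eqref{eq:FE}, $E(iy_{j-1})/E(iy_j)=2\cos(y_j+\eta/2)+2\cos\beta$. When this is less than $1$, the terms of the sum decrease toward $y_*$. This controls the terms close to $y_*$, where Lemma~\ref{lem:G} does not apply.
\end{itemize}

\emph{The case $\beta<2\pi/3$.} On $[-y_0,y_*)$ the function
\[
\Im w(iy)=\int_0^y\log(2\cos t+2\cos\beta)\,dt
\]
has its unique maximum $V(\beta)$ at $y_0$, with second derivative $-2/\tau$. At $-y_0$ it equals $-V(\beta)<0$. Take for $\cC$ the horizontal line at height $-y_0$. By (a), both $I(i\beta)$ and the integral in \eqref{eq:res} are exponentially small. By (b) and Laplace's method, the sum is $(\pi\tau/\eta)^{1/2}e^{V(\beta)/\eta}(1+O(\eta))$.

\emph{The case $\beta>2\pi/3$.} The point $c>0$ is a saddle, with $w(c)=-U(\beta)$ and $w''(c)=2/\tau$. For small $\epsilon>0$, let $\cC$ run horizontally from $-\infty+i\epsilon$ to $c-\epsilon+i\epsilon$, then straight through $c$ to $c+\epsilon-i\epsilon$, and then horizontally to $+\infty$.

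On the middle segment $\Im w<0$ except at $c$. By (a), $\Im w$ is negative and bounded away from $0$ on the horizontal parts with $\Re Y\ge0$. For $X<0$, (a) gives $\Im w(X+i\epsilon)\le\Im w(i\epsilon)+\pi|X|$, while $|\chi|\le e^{-2\pi|X|/\eta}$. So the horizontal parts contribute an exponentially small amount, and by (b) so does the sum.

If $\beta=\pi$, the sum is empty, but the line $\Im Y=\epsilon$ meets a cut of $E$. There we use instead $E\chi=xe^{\pi(Y-\pi i)/\eta}G(Y-\pi i)^2$, to which Lemma~\ref{lem:G} applies. The exponent $\pi X+2\Im L(Y-\pi i)$ equals $\Im w$ for $X>0$. It increases along the whole line, and tends linearly to $-\infty$ on the left. So the same conclusion holds.

Near $c$ the factor $\chi$ is exponentially close to $1$. The saddle therefore contributes $\frac1h e^{-\pi i/4}(\pi\tau\eta)^{1/2}e^{iU(\beta)/\eta}(1+O(\eta))$, as claimed.

\emph{The case $\beta=2\pi/3$.} Here $w(Y)=Y^3/3+O(Y^5)$. Take $y\in(-\eta,0]$. Let $\cC$ run horizontally from $-\infty+iy$ to $iy$, then a short fixed distance in the direction $e^{-\pi i/6}$, and then horizontally. As above, the left part contributes $O(1)$, and the last part is exponentially small. Replacing $\chi$ by $1$ on the middle part costs $O(1)$. Put
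\[
\gamma:=\frac1\eta\int_0^\infty e^{-s^3/(3\eta)}\,ds=3^{-2/3}\Gamma(1/3)\eta^{-2/3}.
\]
Then the first term of \eqref{eq:res} is $e^{-2\pi i/3}\gamma+O(1)$. The terms of the sum are monotone by (b), so the sum is $\gamma+O(1)$. Finally, $e^{-2\pi i/3}-1=\sqrt3\,e^{-5\pi i/6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imag}]
Formulas \eqref{eq:euc} and \eqref{eq:sph} follow from \eqref{eq:exactim} and Lemmas~\ref{lem:A} and~\ref{lem:P}.

Let $\beta<2\pi/3$, and write $C^\pm:=C_p(\tq^{\pm1})$. By \eqref{eq:r1},
\[
C^+P_++C^-P_-=xC^-I(i\beta)+(x^{-1}C^+-xC^-)\,xP_+ .
\]
If $b=2n\pi+\beta$, then $p=n$ and $x^2=\tq^{\,n}$, and we apply \eqref{eq:p1}. If $b=2n\pi-\beta$, then $p=n-1$ and $x^{-2}=\tq^{\,n}$, and we apply \eqref{eq:p2}. In both cases
\[
x^{-1}C^+-xC^-=-2i\sin(\pi\beta/\eta)J_n(\tq),
\]
and this is $0$ for $n=0$. Now \eqref{eq:exact} and the two lemmas give \eqref{eq:hyp}.
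\end{proof}

\section{Topological interpretation and corollaries}\label{sec:top}
\subsection{Chern--Simons invariant and Reidemeister torsion}
For $\xi\in\cD$, let $\rho^\pm_\xi$ be the non-Abelian representations of \cite[\S6.1]{M26}, with the square root there read as $2\sinh\varphi$. Then $\lambda$ is the eigenvalue of the longitude under $\rho^-_\xi$, and $T$ is the adjoint Reidemeister torsion. The computation in \cite[Lemma~6.5]{M26} uses only a path from $\kappa$ to $\xi$ and the relation $S'=\log\lambda$. So on all of $\cD$ the Chern--Simons invariant of $\rho^-_\xi$ is $S-\pi i\xi-\xi v/4$, where $v=2S'-2\pi i$.

By Lemma~\ref{lem:fun}, the first term of \eqref{eq:mainp} equals $R(\xi)(N/\xi)^{1/2}e^{NS(\xi)/\xi}$ to leading order, and it belongs to $\rho^-_\xi$. The second term comes from $-\varphi$, and it belongs to $\rho^+_\xi$. It dominates exactly where $\Re(S(u)/\xi)<0$. This happens only on rays from the origin that have just crossed the slit $(0,\kappa)+2p\pi i$.

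\subsection{Cone-manifolds}
Differentiating under the integral sign gives
\[
V'(\beta)=-\arcosh(1+\cos\beta-\cos2\beta),\qquad U'(\beta)=\arccos(1+\cos\beta-\cos2\beta).
\]
Both $V$ and $U$ tend to $0$ as $\beta\to2\pi/3$. These are the formulas of \cite{MR} for the volumes of the hyperbolic and spherical cone-manifolds of angle $\beta$. The angle $2\pi/3$ is Euclidean.

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:conv}]
The real axis and the points $2p\pi i$ and $\kappa+2p\pi i$ are covered by (i)--(iv) of the introduction; note that $J_p(\tq)\ge1$ when $\tq^{\,p}=1$. The half-strip $\Re\xi>0$, $0<\Im\xi<2\pi$ is covered by \eqref{eq:main0}, and the segment $i(0,2\pi/3)$ by \eqref{eq:hyp}. We must show that the sequence is unbounded for the remaining $\xi$.

A finite sum $\sum_j\gamma_j\omega_j^N$ with $|\omega_j|=1$ that tends to $0$ as $N\to\infty$ vanishes for every $N\in\Z$. Indeed, if the $\omega_j$ are distinct, its mean square is $\sum_j|\gamma_j|^2$.

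In \eqref{eq:mainp} the factor $\tq^{\,p^2}$ grows exponentially. If $\Re(S(u)/\xi)\ne0$, one term in the braces dominates. Otherwise the braces contain such a sum, up to $O(N^{-1})$, with the value $1+i$ at $N=0$. The imaginary parts in \eqref{eq:euc} and \eqref{eq:sph} are also such sums. They do not vanish at $N=0$, because $C_p(1)=1$.

There remains \eqref{eq:hyp} with $n\ge1$. Put $\omega:=e^{4\pi^2/\xi}$, so that $\tq=\omega^N$ and $2|\sin(\pi\beta N/b)|=|\tq^{\,n}-1|$. It suffices to find one power of $\omega$ that is not a zero of $(q^n-1)J_n(q)$. This is clear if $\omega$ is not a root of unity.

Otherwise, note that $\omega^n\ne1$, since $2n\pi/b\in(3/4,3/2)\setminus\{1\}$. So some power $\omega'$ of $\omega$ has prime power order not dividing $n$. Then $1-\omega'$ is not a unit of $\Z[\omega']$, and $J_n(\omega')\equiv J_n(1)=1$ modulo $1-\omega'$. Hence $J_n(\omega')\ne0$.
\end{proof}

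\begin{proof}[Proof of Corollary~\ref{cor:cone}]
Apply \eqref{eq:hyp} with $b=4\pi N_r/r$ and $n=1$, using its uniformity. We have $\beta\to\alpha$, $J_1=1$ and
\[
|\sin(\pi\beta N_r/b)|=|\sin(\pi N_r-\pi r/2)|=1.\qedhere
\]
\end{proof}

The invariant used in \cite{Kak} is $J_{N_r}$ multiplied by $\sin(2\pi N_r/r)/\sin(2\pi/r)$. This factor has order $r$, so it does not change the limit.

\appendix
\section{Proof of Lemma~\ref{lem:G}}
In the sector $|\arg t|\le\pi/2-\delta$, the function $1/\sinh t$ differs from the first $m$ terms of its Laurent series by $O(|t|^{2m-1})$. For $|\Im z|\le\pi/2$ and $t>0$ we have $|\sin2zt|\le2|z|te^{\pi t}$. So in this strip \eqref{eq:G} gives
\[
\log G(z)=\sum_{k<m}h^{2k-1}L_k(z)+O(|h|^{2m-1}|z|),
\]
with odd holomorphic functions $L_k$ independent of $h$. The first equation of \eqref{eq:FE} yields the formal identity
\[
2\sinh(h\partial_z/2)\sum_kh^{2k-1}L_k=L'.
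\]
Since the $L_k$ are odd, it follows that $L_k=c_kL^{(2k)}$, where $\sum_kc_kt^{2k}=t/(2\sinh(t/2))$.

The derivatives of $L$ of order at least $2$ are polynomials in $\tanh(z/2)$. They are bounded at distance at least $\delta$ from the endpoints of the cuts. By Taylor's formula, the truncated sum therefore satisfies the logarithm of the first equation of \eqref{eq:FE} up to $O(|h|^{2m})$, on every step of length $|h|$ that keeps this distance and crosses no cut.

Let $\Im z<-\pi/2$, with $z$ at distance at least $\delta$ from the cuts. The points $z,z+h,z+2h,\dots$ reach the strip after $O(|z|/|h|)$ steps, at a point of modulus $O(|z|)$. The steps are parallel to the cuts, so they cross none of them and stay away from their endpoints. Adding the errors gives $O(|h|^{2m-1}|z|)$. The case $\Im z>\pi/2$ follows from $G(z)G(-z)=1$. \qed

\end{document}
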